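\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lu}{\mathfrak u}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title[A finiteness theorem for badly approximable points]{A finiteness theorem for badly approximable points in limit sets and on fractals}
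\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt's game produces many points of a fractal whose images under countably many smooth maps are all badly approximable. We prove that the approximation constants of these images must degenerate. Let $\mu$ be any absolutely friendly measure, however small its dimension. For $\mu$-almost every $x$, the images of $x$ which are badly approximable with a given constant fall into a bounded number of equivalence classes. The bound depends on the maps only through their distortion. This holds for rational approximation in $\R^d$, for approximation by the orbits of a Kleinian lattice, and for the uniformly radial limit set of any non-cocompact Kleinian group. No self-similarity or invariance of $\mu$ is assumed. It follows that all but countably many translates of $\mu$ give measure zero to the badly approximable points, so that the countable intersection property is optimal. It also follows that for $\mu$-almost every real $x$, the field $\Q(x)$ contains only finitely many classes of continued fractions with a given bound on their partial quotients.
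\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Two classical theorems describe the size of the set of badly approximable numbers. By Khinchin's theorem it has measure zero, and by Jarn\'ik's theorem it has full dimension. L. Fishman, D. Simmons, and M. Urba\'nski \cite{FSU} extended both theorems to the limit sets of groups acting on hyperbolic metric spaces, completing a line of work begun by S. J. Patterson \cite{Patterson}.

When the point being approximated is confined to a fractal unrelated to the group, the two theorems behave very differently. Jarn\'ik's theorem needs only some geometric regularity of the fractal, and it survives countable intersections and smooth changes of variable \cite{BFKRW, FSU}. The measure zero statement is false in this generality, since the badly approximable numbers carry Ahlfors regular measures. It has been proven for measures generated by an iterated function system or invariant under a suitable map.

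In this paper we show that geometric regularity alone forces the measure zero statement to hold with very few exceptions. Among the images of a typical point under smooth maps, only boundedly many inequivalent ones can be badly approximable with a given constant. The result is general in three respects:
\begin{itemize}
\item the measure need not be self-similar or invariant, and its dimension may be arbitrarily small;
\item the maps may be nonlinear, and need not be related to each other or to the measure;
\item the Kleinian group need not be arithmetic, or even finitely generated.
\end{itemize}

{\bf Convention 1.} The letters $C$ and $c$ denote positive constants which may change from line to line. We write $A\asymp B$ if $A/B$ lies between two such constants.

{\bf Convention 2.} If $l$ is an element of a Lie group and $v$ lies in its Lie algebra, then we write $lv$ for $\mathrm{Ad}(l)v$ and $e^v$ for $\exp(v)$.

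\subsection{Preliminaries}
\subsubsection{The two settings}
Fix $d\geq1$. We treat the following settings together.
\begin{itemize}
\item[(K)] $L$ is the group of orientation-preserving isometries of the upper half-space $\mathbb H^{d+1}$, acting on $\R^d\cup\{\infty\}$. The group $G\leq L$ is any discrete subgroup, and $Z$ is the group of orientation-preserving linear similarities of $\R^d$.
\item[(R)] $L=\SL_{d+1}(\R)$, acting on the projective space which contains $\R^d$. The group $G$ is $\SL_{d+1}(\Z)$, and $Z=\mathrm{GL}_d^+(\R)$.
\end{itemize}
Two points are \emph{equivalent} if they lie in the same $G$-orbit. We regard affine maps with linear part in $Z$ as elements of $L$; in (R), this means rescaling the usual matrix by a positive factor. In particular $L$ contains the maps
\[
a_t(z)=e^tz,\qquad u_x(z)=z-x.
\]
Let $Y=L/G$. If $G$ is a lattice, let $m$ be the $L$-invariant probability measure on $Y$. Otherwise let $m=0$.

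\subsubsection{Absolutely friendly measures}
A compactly supported probability measure $\mu$ on $\R^d$ is \emph{absolutely friendly} \cite{KLW, PV} if there exist $C,\beta>0$ such that
\[
\mu(B(x,2r))\leq C\mu(B(x,r)),\qquad
\mu\{z\in B(x,r):\dist(z,H)\leq\eps r\}\leq C\eps^\beta\mu(B(x,r))
\]
for all $x\in\Supp(\mu)$, $0<r\leq1$, $\eps>0$, and all affine hyperplanes $H$. For example, every Ahlfors $s$-regular measure with $s>d-1$ is absolutely friendly. On the line this allows any $s>0$.

\subsubsection{Regular maps}
A $C^1$ map $\phi$ from an open subset of $\R^d$ to $\R^d$ is \emph{regular} if $D\phi$ is locally H\"older continuous and takes values in $Z$. In (R), and in (K) when $d=1$, these are all the orientation-preserving local diffeomorphisms with locally H\"older derivative. In (K) they include M\"obius maps, and locally injective holomorphic maps when $d=2$. The \emph{distortion} of $\phi$ at $x$ is $\|D\phi(x)\|\,\|D\phi(x)^{-1}\|$. It equals $1$ in (K), and also whenever $d=1$. For a family $\Phi$ of regular maps and $Q\geq1$, let
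\[
\Phi_Q(x)=\{\phi(x):\phi\in\Phi\text{ is defined at $x$ and has distortion at most $Q$ there}\}.
\]

\subsubsection{Standing assumptions}\label{standing}
Throughout the paper,
\begin{itemize}
\item[(I)] $(L,G,Z)$ is as in (K) or as in (R);
\item[(II)] $\mu$ is an absolutely friendly measure on $\R^d$.
\end{itemize}

\subsection{The Full Dimension Theorem and a finiteness theorem}
Let $\BA_d$ be the set of badly approximable vectors in $\R^d$. The following theorem is typical of what Schmidt's game can prove.

\begin{theorem}[{\cite[Theorem 1.1]{BFKRW}}]\label{thmBFKRW}
Suppose that $\mu$ is also Ahlfors regular. For any sequence $(\phi_i)$ of $C^1$ diffeomorphisms of $\R^d$, the set $\bigcap_i\phi_i^{-1}(\BA_d)$ has full dimension in $\Supp(\mu)$.
\end{theorem}

Such theorems give no control over how the approximation constant of $\phi_i(x)$ depends on $i$. To discuss this, for $\delta>0$ let
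\[
\BA_d(\delta)=\Big\{\eta\in\R^d:\liminf_{q\to\infty}q^{1/d}\dist(q\eta,\Z^d)\geq\delta\Big\}.
\]
In (K), let $o=(0,\ldots,0,1)$, let $D$ be the visual metric at $o$, and for any boundary point $\xi$ let
\[
\BA_\xi(\delta)=\Big\{\eta:\liminf_{g\in G}e^{\dist(o,g(o))}D(g(\xi),\eta)\geq\delta\Big\}.
\]
The set $\BA_\xi$ of \cite{FSU} is contained in $\bigcup_{\delta>0}\BA_\xi(\delta)$. Let $\Lambda_{\mathrm{ur}}=\bigcup_\sigma\Lambda_{\mathrm{ur},\sigma}$ be the uniformly radial limit set, as in \cite{FSU}. We need only the fact that the ray from $o$ to a point of $\Lambda_{\mathrm{ur},\sigma}$ stays within a distance of $G(o)$ which depends only on $\sigma$.

\begin{theorem}[Finiteness Theorem]\label{thmfinite}
Let $(L,G,Z,\mu)$ be as in \S\ref{standing}, and let $\mathcal B$ be one of the following sets:
\begin{itemize}
\item[(a)] $\BA_d(\delta)$, in setting \textup{(R)};
\item[(b)] $\BA_\xi(\delta)$, in setting \textup{(K)} with $G$ a lattice;
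\item[(c)] $\Lambda_{\mathrm{ur},\sigma}$, in setting \textup{(K)} with $G$ not cocompact.
\end{itemize}
For every $Q\geq1$ there exists $k$ with the following property. For every countable family $\Phi$ of regular maps and for $\mu$-almost every $x$, the set $\Phi_Q(x)\cap\mathcal B$ meets fewer than $k$ equivalence classes.
\end{theorem}

\subsubsection{Special cases}
Every real quadratic field contains infinitely many inequivalent continued fractions with a common bound on their partial quotients (see \cite{McMullen}). For the field generated by a typical point of a fractal, the opposite is true.

\begin{corollary}\label{corfield}
Let $d=1$. For every $N$ there exists $k$ such that for $\mu$-almost every $x$ the following holds. The transcendental real numbers which are algebraic over $\Q(x)$, and whose partial quotients are eventually at most $N$, have fewer than $k$ distinct continued fraction tails.
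\end{corollary}
\begin{proof}
Let $\Phi$ be the countable family of real analytic functions with positive derivative which are defined on intervals with rational endpoints and are algebraic over $\Q(X)$. Since $\mu$ has no atoms, we may assume that $x$ is transcendental. Let $\eta$ be one of the numbers in question. Then $P(x,\eta)=0$ for an irreducible $P\in\Q[X_1,X_2]$, and by separability neither partial derivative of $P$ vanishes at $(x,\eta)$. So one of $\pm\eta$ lies in $\Phi_1(x)$. Both lie in $\BA_1(1/(N+2))$. Now apply Theorem \ref{thmfinite}(a), recalling that $\mathrm{GL}_2(\Z)$-equivalent numbers have the same tail.
\end{proof}

\begin{example}
The powers of a transcendental number are pairwise inequivalent. So when $d=1$, for $\mu$-almost every $x$ we have
\[
\lim_{n\to\infty}\ \liminf_{q\to\infty}\ q\,\dist(qx^n,\Z)=0.
\]
\end{example}

\begin{example}
Let $G\leq\mathrm{PSL}_2(\mathbb C)$ be discrete and not cocompact, and let $R$ be a rational function of degree at least $2$. For $g\in G$ and $n\neq n'$, the equation $R^n=g\circ R^{n'}$ has finitely many solutions. So the forward $R$-orbit of $\mu$-almost every point visits $\Lambda_{\mathrm{ur},\sigma}$ fewer than $k$ times, where $k$ does not depend on $R$.
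\end{example}

\subsection{The countable intersection property and its optimality}
The \emph{trajectory} of $\eta\in\R^d$ is the path $(a_tu_\eta G)_{t\geq0}$ in $Y$. In (K) it is the frame flow along the vertical geodesic ending at $\eta$. In (R) it is the trajectory of the Dani correspondence \cite{Dani}. For $f\in C_c(Y)$ let
\[
A_Tf(\eta)=\frac1T\int_0^Tf(a_tu_\eta G)\,dt.
\]
Call $\eta$ \emph{quasi-generic} if there is a sequence $T_j\to\infty$ such that $A_{T_j}f(\eta)\to m(f)$ for all $f\in C_c(Y)$. By Lemma \ref{lemdictionary} below, a quasi-generic point belongs to none of the sets (a)--(c). Thus in the respective settings it lies outside $\BA_d$, outside $\BA_\xi$ for every $\xi$ simultaneously, and outside $\Lambda_{\mathrm{ur}}$.

\begin{theorem}[Countability of exceptions]\label{thmcountable}
Let $(L,G,Z,\mu)$ be as in \S\ref{standing}, and let $\Phi$ be any family of regular maps on an open set $U$. Suppose that for any distinct $\phi,\psi\in\Phi$, the points $\phi(x)$ and $\psi(x)$ are inequivalent for $\mu$-almost every $x\in U$. Then for all but countably many $\phi\in\Phi$, the point $\phi(x)$ is quasi-generic for $\mu$-almost every $x\in U$.
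\end{theorem}

For instance, the theorem applies to the maps $x\mapsto x^\theta$, $\theta>0$, on $(0,\infty)$.

\begin{corollary}\label{cortranslates}
We have $\mu(\BA_d-b)=0$ for all but countably many $b\in\R^d$. Consequently $(\mu*\lambda)(\BA_d)=0$ for every nonatomic measure $\lambda$, and $\BA_d$ contains no set $\Supp(\mu)+B$ with $B$ uncountable. The same holds with $\BA_d$ replaced by $\bigcup_\xi\BA_\xi$ for a Kleinian lattice, or by $\Lambda_{\mathrm{ur}}$ for a non-cocompact Kleinian group.
\end{corollary}
\begin{proof}
Proper algebraic sets are $\mu$-null (Lemma \ref{lempoly}). So $x+b$ and $x+b'$ are inequivalent almost everywhere, unless some element of $G$ acts as translation by $b'-b$. These translations form a countable group. Any uncountable set of exceptional $b$ would therefore contain an uncountable subset to which Theorem \ref{thmcountable} applies.
\end{proof}

\begin{remark}[Optimality]
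Every countable set of exceptions can occur. Let $d=1$, and let $\Phi$ be a countable family of regular maps. The set of $x$ with $\Phi_1(x)\subset\BA_1$ is winning \cite[\S2]{BFKRW}, so it supports an Ahlfors regular measure \cite[Appendix D]{FSU}. In particular there is a measure $\mu$ such that, for almost every $x$, every transcendental real number algebraic over $\Q(x)$ is badly approximable. For this measure the number $k$ in Corollary \ref{corfield} must tend to infinity with $N$.
\end{remark}

\subsection{Equidistribution}
Both theorems will be deduced from the following one. It says that at any given large time, only boundedly many of the trajectories are badly distributed.

\begin{theorem}[Equidistribution with boundedly many exceptions]\label{thmequi}
Let $(L,G,Z,\mu)$ be as in \S\ref{standing}, and fix $f\in C_c(Y)$, $\eps>0$, and $Q\geq1$. There exists $k$ such that for every countable family $\Phi$ of regular maps and for $\mu$-almost every $x$, any $k$ pairwise inequivalent points $\eta_1,\ldots,\eta_k\in\Phi_Q(x)$ satisfy
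\[
\limsup_{T\to\infty}\ \min_{1\leq i\leq k}|A_Tf(\eta_i)-m(f)|\leq\eps.
\]
\end{theorem}

The number $k$ depends on $\mu$ only through the constants in the definition of absolute friendliness. It comes from a compactness argument and is not effective. We obtain no rate of approximation, and hence no analogue of Khinchin's full dichotomy.

\medskip\noindent{\bf History of Theorems \ref{thmfinite}, \ref{thmcountable}, and \ref{thmequi}.}
We know of no earlier statement of these theorems. For general friendly measures, D. Kleinbock, E. Lindenstrauss, and B. Weiss \cite{KLW} proved that the very well approximable points are null. The badly approximable points were shown to be null
\begin{itemize}
\item for the Cantor measure and other $\times n$-invariant measures, by M. Einsiedler, L. Fishman, and U. Shapira \cite{EFS};
\item for irreducible self-similar measures, by D. Simmons and B. Weiss \cite{SW}, with an extension to Markov constructions by R. Prohaska and C. Sert \cite{PS};
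\item as part of a Khinchin dichotomy, for self-similar measures by T. B\'enard, W. He, and H. Zhang \cite{BHZ}, and for smooth images of such measures by L. Shao \cite{Shao}.
\end{itemize}
These results rely on the dynamical structure of the measure, and the later ones reach stronger conclusions for the measures they cover. The closest precedent for a family of maps is the theorem of Einsiedler and Kleinbock \cite{EK}. It shows that the set of $x$ for which the numbers $p^nx$ are all badly approximable with one constant has dimension zero. Its proof uses a higher rank action, which a general family of maps does not provide.

Our proof treats the $k$ trajectories as a single probability measure on $Y$. As we zoom in on a random point $x$, this measure is moved by a random product of elements of $L$, up to small errors. The product is neither independent nor stationary, but averaging over scales and letting $k\to\infty$ yields a stationary sequence of nonatomic measures. This step is in the spirit of H. Furstenberg's magnification processes \cite{Furstenberg}. The limit is classified by adapting the exponential drift argument of Y. Benoist and J.-F. Quint \cite{BQ}, which here is close to Lindenstrauss's low entropy argument \cite{Lindenstrauss}. The height functions of Section \ref{secrec} are adapted from \cite{EMM, EM, BQ, GLM}.

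\section{Absolutely friendly measures and admissible processes}
\subsection{Sublevel sets of polynomials}
The following lemma is a qualitative form of an estimate from \cite{KLW}.

\begin{lemma}\label{lempoly}
For every $n$ and $\eps>0$ there exists $c>0$ with the following property. If $B$ is a ball of radius at most $1$ centered in $\Supp(\mu)$, and $P$ is a polynomial of degree at most $n$, then
\[
\mu\Big\{z\in B:|P(z)|<c\sup_B|P|\Big\}\leq\eps\mu(B).
\]
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Rescale so that $B$ has radius $1$ and $\sup_B|P|=1$. If $\sup_B|\nabla P|\leq1/4$, then $|P|\geq1/2$ on $B$. Otherwise, the inductive hypothesis for a partial derivative gives $c_1>0$ such that $|\nabla P|\geq c_1$ on $B$ outside a set of measure $\eps\mu(B)/2$.

For $0<r<1$, let $E$ be the set of points of $B\cap\Supp(\mu)$ at which $|\nabla P|\geq c_1$ and $|P|<r^2$. Let $(z_i)$ be a maximal $r$-separated subset of $E$. By Taylor's formula, $|\nabla P(z_i)\cdot(z-z_i)|\leq Cr^2$ for $z\in E\cap B(z_i,r)$. Thus this set lies within $Cr^2/c_1$ of a hyperplane. The balls $B(z_i,r)$ cover $E$ and have bounded overlap, so
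\[
\mu(E)\leq C(r/c_1)^\beta\mu(2B)\leq C(r/c_1)^\beta\mu(B).
\]
Take $r$ small and $c=r^2$.
\end{proof}

\subsection{Expansion}
The Lie algebra of $L$ is simple. It decomposes as $\Ll=\Lu^-\oplus\mathfrak z\oplus\Lu$, where $a_t$ acts on the summands by $e^{-t}$, $1$, and $e^t$. The abelian subalgebra $\Lu$ generates the translations, and $\mathfrak p=\Lu^-\oplus\mathfrak z$ is the Lie algebra of the stabilizer of $0$. Fix an inner product for which the summands are orthogonal.

Let $\mathcal W$ be the compact set of decomposable unit vectors in the spaces $\bigwedge^i\Ll$, $0<i<\dim\Ll$. In (R), we also include those of $\bigwedge^i\R^{d+1}$, $0<i\leq d$. In each of these spaces, let $\pi$ be the spectral projection onto the sum of the eigenspaces expanded by $a_1$.

\begin{lemma}\label{lemexpand}~
\begin{itemize}
\item[(i)] For $w\in\mathcal W$, the polynomial map $z\mapsto\pi(u_zw)$ is not identically zero.
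\item[(ii)] In \textup{(K)}, for every nilpotent subalgebra $\Ln\subset\Ll$ there exists $z\in\R^d$ such that $v\mapsto\pi(u_zv)$ is injective on $\Ln$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose otherwise. The space $\ker\pi$ is $\mathfrak p$-invariant, and $\exp(\mathfrak p)\exp(\Lu)$ contains a neighborhood of the identity. By analyticity, $Lw\subset\ker\pi$. On the span of $Lw$, the map $a_1$ has determinant $1$ and no eigenvalue greater than $1$, so it acts trivially. Since $\Ll$ is simple, $L$ fixes $w$. Then $w$ defines a proper nonzero invariant subspace of $\Ll$ or $\R^{d+1}$, which is impossible.

(ii) We have $\pi(u_zv)=0$ exactly when $v$, viewed as a vector field on the sphere, vanishes at $z$. Realize the sphere as the set of null lines in $\R^{d+1,1}$. The algebraic hull of $\Ln$ is nilpotent, so it has the form $\mathfrak t\oplus\mathfrak v$, where $\mathfrak t$ is central and consists of semisimple matrices and $\mathfrak v$ is a subalgebra of nilpotent matrices. If a matrix preserves a line, then so do its Jordan components. So it suffices to treat $\mathfrak t$ and $\mathfrak v$ separately.

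The algebra $\mathfrak v$ is conjugate into $\Lu$, so its nonzero elements vanish only at one common point. A generic null line has a nonzero component in every complex weight space of $\mathfrak t$. An element of $\mathfrak t$ which preserves such a line is scalar, and hence zero. So a generic $z$ has the required property.
\end{proof}

\begin{definition}
The \emph{test functions} on $L$ are the functions $s\mapsto\log|sw|$ for $w\in\mathcal W$, together with, in (K), the functions
\[
s\mapsto\log\min\{|sv|:v\in\Ln,\ |v|=1\}
\]
for nonzero nilpotent subalgebras $\Ln$. Given $\tau\geq2$, let $S=\{a_\tau u_z:|z|\leq2\}$. A probability measure $\nu$ on $S$ is \emph{admissible} if $\int\varphi\,d\nu\geq1$ for every test function $\varphi$. An $S$-valued sequence $(g_n)_{n\geq1}$ adapted to a filtration $(\FF_n)_{n\geq0}$ is an \emph{admissible process} if the conditional law of $g_{n+1}$ given $\FF_n$ is almost surely admissible for each $n$.
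\end{definition}

\subsection{The process associated with $\mu$}\label{subseccells}
Let $K=\Supp(\mu)$. For $\tau\geq2$, \cite[Theorem 2.1]{KRS} provides nested finite Borel partitions of $K$ in which every cell of level $n$ has a center $x'\in K$, contains $K\cap B(x',e^{-n\tau}/4)$, and is contained in $B(x',2e^{-n\tau})$. Let $x$ be a random point with law $\mu$. Let $x_n$ be the center of its cell of level $n$, and let $\FF_n$ be generated by this cell. For $n\geq1$ put
\begin{equation}\label{process}
z_n=e^{n\tau}(x-x_n),\qquad \Pi_n=a_{n\tau}u_{x_n},\qquad g_{n+1}=\Pi_{n+1}\Pi_n^{-1}.
\end{equation}
Then $|z_n|\leq2$, $g_{n+1}\in S$, and $g_{n+1}=u_{-z_{n+1}}a_\tau u_{z_n}$.

\begin{proposition}\label{propadmissible}
If $\tau$ is large enough, then for all $n\geq1$ the conditional law of $g_{n+1}$ given $\FF_n$ is admissible.
\end{proposition}
\begin{proof}
In this proof, constants are independent of $\tau$, $n$, the cell, and the test function $\varphi$. We have $\varphi(g_{n+1})\geq\varphi(a_\tau u_{z_n})-C\geq-C\tau$. Moreover,
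\[
\varphi(a_\tau u_z)\geq\gamma\tau+\log|P(z)|-C\qquad(|z|\leq2)
\]
for a constant $\gamma>0$, where $P$ is any coordinate of $\pi(u_zw)$, or any maximal minor of the map in Lemma \ref{lemexpand}(ii), in orthonormal bases. These polynomials have bounded degree. The set $\mathcal W$ and the set of nilpotent subalgebras are compact. So by Lemma \ref{lemexpand} we can choose $P$ with $\sup_{B(0,2)}|P|\geq c$.

By doubling, the measure of the cell is comparable to $\mu(B(x_n,2e^{-n\tau}))$. So by Lemma \ref{lempoly}, $\log|P(z_n)|\geq-C_\eps$ with conditional probability at least $1-\eps$. Hence
\[
\E[\varphi(g_{n+1})\mid\FF_n]\geq(1-\eps)\gamma\tau-C\eps\tau-C_\eps-C.
\]
Choose $\eps$ small and then $\tau$ large.
\end{proof}

From now on $\tau$ is fixed. Let $\kappa\geq e$ bound the norms of $s^{\pm1}$, $s\in S$, on all the spaces above. Then $|\varphi|\leq\log\kappa$ on $S$ for every test function. Let $\alpha_0=1/(2\log^2\kappa)$. Since $e^{-t}\leq1-t+t^2$ for $|t|\leq1$, every admissible $\nu$ satisfies
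\begin{equation}\label{moment}
\int e^{-\alpha\varphi}\,d\nu\leq1-\alpha/2\qquad(0<\alpha\leq\alpha_0).
\end{equation}
We fix $\alpha=\alpha_0/(d+1)$.

\begin{lemma}\label{lemgrowth}
Let $(g_n)$ be an admissible process, let $v\in\Ll$ be nonzero, and put $v_n=g_n\cdots g_1v$. Then
\[
|v_n|\leq Ce^{n\tau}|v|,\qquad\dist(v_n,\Lu)\leq C|v|.
\]
With probability at least $3/4$, we also have $|v_n|\geq ce^{n\tau}|v|$ for all $n$. The constants are independent of the process and of $v$.
\end{lemma}
\begin{proof}
Let $|v|=1$. The first two inequalities hold because $g_n\cdots g_1=a_{n\tau}u_z$ with $|z|\leq3$. By \eqref{moment}, $\E\sum_n|v_n|^{-\alpha}\leq2/\alpha$. So with probability at least $3/4$ we have $\sum_n|v_n|^{-1}\leq(8/\alpha)^{1/\alpha}$.

For $s\in S$, the function $v'\mapsto\log|sv'|$ is uniformly Lipschitz on the unit sphere, and it equals $\tau$ on the unit vectors of $\Lu$. Therefore
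\[
\big|\log|v_{n+1}|-\log|v_n|-\tau\big|\leq C\dist(v_n,\Lu)/|v_n|\leq C/|v_n|.
\]
Summing over $n$ completes the proof.
\end{proof}

\section{Recurrence and separation}\label{secrec}
\subsection{Height functions}
Fix a small $r_0\in(0,1)$, and for $y,y'\in Y$ let
\begin{align*}
\iota(y)&=\min\big(r_0,\ \inf\{|v|:v\neq0,\ e^vy=y\}\big),\\
\rho(y,y')&=\min\big(r_0,\ \inf\{|v|:e^vy=y'\}\big).
\end{align*}
Both functions are continuous, $\iota$ is positive, and $\rho$ vanishes exactly on the diagonal. If $G$ is a lattice, then the sets $\{\iota\geq r\}$ are compact. For $r_0$ small enough we have the following.
\begin{itemize}
\item[(N1)] If $v\neq v'$ have norm at most $r_0$ and $e^vy=e^{v'}y$, then $\iota(y)\leq2(|v|+|v'|)$.
\item[(N2)] $|\rho(e^wy,e^{w'}y')-\rho(y,y')|\leq C(|w|+|w'|)$.
\item[(N3)] For each $y$, the vectors $v$ with $|v|\leq r_0$ and $e^vy=y$ lie in a nilpotent subalgebra.
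\end{itemize}
Here (N1) and (N2) follow from the Campbell--Hausdorff formula, and (N3) is the Zassenhaus lemma \cite[Chapter VIII]{Raghunathan}.

\begin{lemma}\label{lemheight}
There exist $\theta<1$ and a continuous function $\Psi\geq\iota^{-\alpha}$ on $Y$ such that $\Psi(e^wy)\leq e^{C|w|}\Psi(y)$ and, for every admissible $\nu$,
\[
\int\Psi(sy)\,d\nu(s)\leq\theta\Psi(y)+C.
\]
\end{lemma}
\begin{proof}
In (K) take $\Psi=\iota^{-\alpha}$. If $\iota(y)\geq r_0/\kappa^2$, then $\Psi(sy)$ is bounded. Otherwise $\iota(sy)=|sv|$ for some $v\neq0$ with $|v|\leq r_0$ and $e^vy=y$. This $v$ lies in the subalgebra $\Ln$ given by (N3), and $|v|\geq\iota(y)$. So $\iota(sy)\geq e^{\varphi(s)}\iota(y)$, where $\varphi$ is the test function of $\Ln$, and \eqref{moment} applies.

In (R), regard $y$ as a unimodular lattice in $\R^{d+1}$. Let $h_i(y)$ be the reciprocal of the least covolume of a sublattice of rank $i$, so that $h_0=h_{d+1}=1$. Fix $1\leq i\leq d$ and a minimizing sublattice $E$. If every other primitive sublattice of rank $i$ has covolume greater than $\kappa^2/h_i(y)$, then $sE$ is minimizing in $sy$ for all $s\in S$. Otherwise, let $E'$ be an exception. The product of the covolumes of $E\cap E'$ and $E+E'$ is at most that of $E$ and $E'$. This gives $h_i^2\leq\kappa^2h_{i-j}h_{i+j}$ at $y$ for some $j\geq1$. In either case,
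\[
\int h_i(sy)^{\alpha_0}\,d\nu\leq(1-\alpha_0/2)h_i(y)^{\alpha_0}+C\max_{j\geq1}\big(h_{i-j}(y)h_{i+j}(y)\big)^{\alpha_0/2}.
\]
For $0<b<1$, let $\Psi_0=\sum_{i=0}^{d+1}b^{i(d+1-i)}h_i^{\alpha_0}$. Then
\[
b^{i(d+1-i)}(h_{i-j}h_{i+j})^{\alpha_0/2}\leq b^{j^2}\Psi_0,
\]
so $\Psi_0$ satisfies the integral inequality when $b$ is small. By Minkowski's second theorem, $y$ contains $d+1$ independent vectors of length at most $Ch_1^d$. A nontrivial automorphism of $y$ moves one of them by at least $1/h_1$. Thus $\iota\geq ch_1^{-(d+1)}$, and we may take $\Psi=C\Psi_0$.
\end{proof}

\begin{lemma}\label{lempair}
After increasing $\theta<1$, there exists $C_1$ such that $F(y,y')=\rho(y,y')^{-\alpha}+C_1\Psi(y)$ satisfies
\[
\int F(sy,sy')\,d\nu(s)\leq\theta F(y,y')+C
\]
for all $y\neq y'$ and all admissible $\nu$.
\end{lemma}
\begin{proof}
Suppose that $\rho(y,y')\leq\iota(y)/(8\kappa^2)$, and let $v$ attain $\rho(y,y')$. Then $\rho(sy,sy')=|sv'|$ for some $v'$ with $e^{v'}y=y'$ and $|v'|\leq\kappa^2|v|$. By (N1), $v'=v$. In the opposite case, $\rho(sy,sy')\geq\iota(y)/(8\kappa^3)$. So in both cases \eqref{moment} gives
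\[
\int\rho(sy,sy')^{-\alpha}\,d\nu\leq(1-\alpha/2)\rho(y,y')^{-\alpha}+C\Psi(y).
\]
Add a large multiple of the inequality of Lemma \ref{lemheight}.
\end{proof}

\subsection{Pseudo-orbits}
Nonlinear maps lead to sequences which follow the random product only approximately.

\begin{definition}
A \emph{pseudo-orbit} of an admissible process is an adapted sequence $(y_n)_{n\geq0}$ in $Y$, with $y_0$ nonrandom, such that
\[
y_{n+1}=e^{w_n}g_{n+1}y_n,\qquad|w_n|\leq\eps_n:=C_0e^{-c_0n}
\]
for some nonrandom $C_0,c_0>0$. Two pseudo-orbits \emph{merge}, for a given outcome, if $\rho(y_n,y_n')\to0$ exponentially fast.
\end{definition}

The errors can hold two very close points together. The next lemma shows that almost surely they either do so forever or eventually have no effect.

\begin{lemma}[Separation Lemma]\label{lemseparation}
There exists $C_*$ such that for any admissible process and any two pseudo-orbits, the following hold almost surely.
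\begin{itemize}
\item[(i)] $\iota(y_n)\geq n^{-2/\alpha}$ for all large $n$. For every $r>0$, the set $\{n:\iota(y_n)<r\}$ has upper density at most $C_*r^{\alpha/2}$.
\item[(ii)] Either the pseudo-orbits merge, or for every $r>0$ the set $\{n:\rho(y_n,y_n')<r\}$ has upper density at most $C_*r^{\alpha/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\theta'\in(\theta,1)$. Suppose that $(X_n)_{n\geq j}$ is nonnegative and adapted, that $X_j$ is integrable, and that
\begin{equation}\label{drift}
\E[X_{n+1}\mid\FF_n]\leq\theta'X_n+C.
\end{equation}
Then $\E X_n\leq\E X_j+C/(1-\theta')$. So the martingale differences $\sqrt{X_{n+1}}-\E[\sqrt{X_{n+1}}\mid\FF_n]$ are bounded in $L^2$, and their averages tend to zero almost surely. Since $\E[\sqrt{X_{n+1}}\mid\FF_n]\leq\sqrt{\theta'X_n}+\sqrt C$, we get
\begin{equation}\label{average}
\limsup_{N\to\infty}\frac1N\sum_{n=j}^N\sqrt{X_n}\leq\frac{\sqrt C}{1-\sqrt{\theta'}}\quad\text{almost surely.}
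\end{equation}

By Lemma \ref{lemheight}, the sequence $\Psi(y_n)$ satisfies \eqref{drift} from some nonrandom time $n_1$ on, with $C$ independent of the pseudo-orbit. The Borel--Cantelli lemma gives $\Psi(y_n)\leq n^2$ eventually. Together with \eqref{average}, this proves (i).

Write $\rho_n=\rho(y_n,y_n')$ and $F_n=F(y_n,y_n')\in(0,\infty]$, and use a common sequence $(\eps_n)$ for the two pseudo-orbits. If $\rho_n\geq\sqrt{\eps_n}$, then by (N2),
\[
F_{n+1}\leq\big(1+O(\sqrt{\eps_n})\big)F(g_{n+1}y_n,g_{n+1}y_n').
\]
So after increasing $n_1$, Lemma \ref{lempair} shows that $(F_n)$ satisfies \eqref{drift} on the event $\{\rho_n\geq\sqrt{\eps_n}\}$, again with a uniform $C$.

For $j\geq n_1$, let $\sigma_j$ be the first $n\geq j$ with $\rho_n<\sqrt{\eps_n}$, and let $D_j=\{F_j\leq\eps_j^{-\alpha/4}\}$. For $n\geq j$, put $X_n=F_n$ on $D_j\cap\{n\leq\sigma_j\}$ and $X_n=0$ elsewhere. This sequence satisfies \eqref{drift}. Hence
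\[
\PP(D_j\cap\{\sigma_j<\infty\})\leq\sum_{n\geq j}\eps_n^{\alpha/2}\,\E X_n=O(\eps_j^{\alpha/4}),
\]
which is summable in $j$. Almost surely, therefore, one of two things happens. The first is that $D_j$ occurs and $\sigma_j=\infty$ for some $j$. Then \eqref{average} gives the density bound in (ii). The second is that $F_j>\eps_j^{-\alpha/4}$ for all large $j$. Since $\Psi(y_j)\leq j^2$ eventually, the pseudo-orbits then merge.
\end{proof}

\section{Stationary sequences of measures}
Let $\MM$ be the compact space of measures on $Y$ of mass at most $1$, with the vague topology. Let $\Omega$ be the compact space of sequences $\omega=(g_n,\lambda_n)_{n\in\Z}$ in $S\times\MM$ such that $\lambda_n=g_n\lambda_{n-1}$ for all $n$. Let $\Sigma$ be the left shift. The \emph{past} of $\omega$ consists of its coordinates with $n\leq0$. A $\Sigma$-invariant probability measure $\PP$ on $\Omega$ is \emph{admissible} if the conditional law of $g_1$ given the past is almost surely admissible.

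\begin{proposition}\label{proprigid}
Suppose that $\PP$ is admissible and that $\lambda_0$ is almost surely nonatomic. Then $\lambda_0$ is almost surely a multiple of $m$.
\end{proposition}

The rest of this section is devoted to the proof. We may assume that $\lambda_0$ is not almost surely zero. Let $\hat\PP$ be the measure $d\PP(\omega)\,d\lambda_0(y)$ on $\Omega\times Y$, normalized to have mass $1$. It is invariant under
\[
\hat\Sigma(\omega,y)=(\Sigma\omega,g_1y).
\]

\subsection{Leafwise measures}
Let $\zeta(\omega,y)$ be the leafwise measure of $\lambda_0$ at $y$ along $\exp(\Lu)$; see \cite[\S4.1]{BQ}. It is a Radon measure on $\Lu$, defined up to a scalar. Concretely, one lifts $\lambda_0$ to $L$, disintegrates the lift along the closed cosets $\exp(\Lu)l$, and parametrizes the coset through a lift $l$ of $y$ by $w\mapsto e^wl$. We choose a Borel version which depends only on $y$ and the past. There is a $\hat\Sigma$-invariant conull set $\Omega_0\subset\Omega\times Y$ on which the following standard properties hold.
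\begin{itemize}
\item[(L1)] $0\in\Supp(\zeta(\omega,y))$.
\item[(L2)] If $w\in\Lu$ and $(\omega,e^wy)\in\Omega_0$, then $\zeta(\omega,e^wy)$ is proportional to the translate of $\zeta(\omega,y)$ by $-w$.
\item[(L3)] $\zeta(\hat\Sigma(\omega,y))$ is proportional to the image of $\zeta(\omega,y)$ under $w\mapsto e^\tau w$.
\end{itemize}
Property (L3) holds because $\lambda_1=g_1\lambda_0$ and $g_1$ acts on $\Lu$ as the scalar $e^\tau$. By (L1) we may normalize $\zeta$ to give integral $1$ to a fixed nonnegative function in $C_c(\Lu)$ which is positive at $0$. Then $\zeta$ takes values in a Polish space.

\subsection{The drift argument}
\begin{lemma}\label{lemdrift}
For almost every $(\omega,y)$, there are arbitrarily small nonzero $w\in\Lu$ such that $\zeta(\omega,y)$ is proportional to its translate by $w$.
\end{lemma}
\begin{proof}
Let $p_n(\omega)=g_0g_{-1}\cdots g_{-n+1}$. Let $\mathcal G_n$ be the $\sigma$-algebra generated by $p_n(\omega)^{-1}y$ and the coordinates of $\omega$ with index at most $-n$. These $\sigma$-algebras decrease. Since $\lambda_{-n}$ is one of these coordinates, the conditional law of $\hat\PP$ given $\mathcal G_n$ at $(\omega,y)$ is the law of
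\[
(\omega',\psi y),\qquad\psi=p_n(\omega')p_n(\omega)^{-1},
\]
where $\omega'$ is drawn from $\PP$ conditioned to agree with $\omega$ up to time $-n$. The law of $\omega'$ does not depend on $y$, and its steps after time $-n$ form an admissible process. If both points lie in $\Omega_0$, then (L3) gives
\begin{equation}\label{sameleaf}
\zeta(\omega',\psi y)=\zeta(\omega,y),
\end{equation}
because their images under $\hat\Sigma^{-n}$ have the same past and the same $Y$-coordinate.

Fix $\eps>0$. By Lusin's theorem there is a compact set $K\subset\Omega_0$ of measure at least $1-\eps$ on which $\zeta$ is continuous. Let $K'$ be the set of $(\omega,y)\in K$ such that, for every $n$, the resampled point $(\omega',\psi y)$ lies in $K$ with probability at least $3/4$. Doob's maximal inequality gives $\hat\PP(K')\geq1-5\eps$.

The finite measure $d\PP\,d\lambda_0(y)\,d\lambda_0(y')$ is invariant under the diagonal extension of $\hat\Sigma$. It gives zero mass to $\{y=y'\}$, since $\lambda_0$ is nonatomic. By Poincar\'e recurrence, almost every triple satisfies
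\[
\rho(p_n^{-1}y,p_n^{-1}y')\not\to0.
\]
Also, for almost every $(\omega,y)\in K'$, the point $y$ lies in the support of the restriction of $\lambda_0$ to the fiber of $K'$ over $\omega$. So for almost every $(\omega,y)\in K'$ there is a sequence $v_j\to0$ in $\Ll$ such that, with $y_j=e^{v_j}y$,
\[
(\omega,y_j)\in K',\qquad p_n^{-1}v_j\not\to0\quad(n\to\infty).
\]

Fix such a point and a number $r>0$. The quantity $e^{n\tau}|p_n^{-1}v_j|$ equals $|v_j|$ at $n=0$, is unbounded in $n$, and grows by a factor of at most $e^\tau\kappa$ at each step. So for large $j$ there are times $n_j\to\infty$ at which it lies in $[r,e^\tau\kappa r]$.

Resample from time $-n_j$. Each of the events $(\omega',\psi y)\in K$ and $(\omega',\psi y_j)\in K$ has probability at least $3/4$. So does the event of Lemma \ref{lemgrowth} for the vector $p_{n_j}^{-1}v_j$. Choose $\omega_j'$ for which all three occur, and put $y_j'=\psi y$ and $w_j=\psi v_j$. Then
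\[
(\omega_j',y_j')\in K,\quad(\omega_j',e^{w_j}y_j')\in K,\quad|w_j|\asymp r,\quad\dist(w_j,\Lu)\leq Cre^{-n_j\tau}.
\]
Passing to a subsequence, we obtain points $(\omega',y')$ and $(\omega',e^wy')$ of $K$, with $w\in\Lu$ and $|w|\asymp r$. By \eqref{sameleaf} and the continuity of $\zeta$ on $K$,
\[
\zeta(\omega',y')=\zeta(\omega,y)=\lim_{j\to\infty}\zeta(\omega,y_j)=\zeta(\omega',e^wy').
\]
By (L2), $\zeta(\omega,y)$ is proportional to its translate by $w$. Since $r$ and $\eps$ were arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{proprigid}}
The translations which preserve $\zeta(\omega,y)$ up to a scalar form a closed subgroup of $\Lu$. By Lemma \ref{lemdrift}, its identity component $E=E(\omega,y)$ is a nonzero subspace. Translation by $w\in E$ multiplies $\zeta$ by $e^{\chi(w)}$ for a linear form $\chi$ on $E$. By (L3), $E\circ\hat\Sigma=E$ and $\|\chi\|\circ\hat\Sigma=e^{-\tau}\|\chi\|$. Poincar\'e recurrence forces $\chi=0$, so $\zeta$ is $E$-invariant.

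By (L2), $E$ is constant along $\exp(\Lu)$-orbits on a conull set. It follows that the conditional measures of $\lambda_0$ given $E$ are $\exp(E)$-invariant; cf.\ \cite[\S4.1]{BQ}. By the pointwise ergodic theorem, the averages of the point masses at $e^wy$ over large balls in $E$ converge almost everywhere to an $\exp(E)$-invariant ergodic probability measure $m_{\omega,y}$. This measure depends only on $y$ and the past, and
\begin{equation}\label{components}
\lambda_0=\int m_{\omega,y}\,d\lambda_0(y),\qquad m_{\hat\Sigma(\omega,y)}=g_1m_{\omega,y}.
\end{equation}

We now use Ratner's theorem \cite{Ratner}, which holds for any discrete $G$. It states that a probability measure on $L/G$ which is invariant and ergodic under a connected unipotent subgroup is the invariant measure on a single orbit of a closed connected subgroup containing it. Let $\mathfrak h(\omega,y)\supset E$ be the Lie algebra of this group for $m_{\omega,y}$. Let $V(\omega,y)\in(0,\infty)$ be the volume of the orbit, in the metric on $Y$ induced by the right-invariant metric on $L$. Both are measurable functions of $m_{\omega,y}$. By \eqref{components},
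\begin{equation}\label{coboundary}
\log V\circ\hat\Sigma-\log V=\log|g_1w_{\mathfrak h}|,
\end{equation}
where $w_{\mathfrak h}$ is a unit vector in the top exterior power of $\mathfrak h$.

Consider the $\hat\Sigma$-invariant set $\{\mathfrak h\neq\Ll\}$. On it we have $w_{\mathfrak h}\in\mathcal W$. So by admissibility, the right-hand side of \eqref{coboundary} has conditional mean at least $1$ given $y$ and the past. On the other hand, this bounded function is a coboundary. By Poincar\'e recurrence its Birkhoff averages tend to zero, so its integral over any invariant set vanishes. Hence $\mathfrak h=\Ll$ almost everywhere. Thus $G$ is a lattice and $m_{\omega,y}=m$, and the proposition follows from \eqref{components}. \qed

\section{Proof of Theorem \ref{thmequi} (Equidistribution with boundedly many exceptions)}
\subsection{Finitely many pseudo-orbits}
\begin{proposition}\label{proporbits}
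Let $\Delta:\MM\to[0,\infty)$ be continuous with $\Delta(m)=0$, and let $\eps>0$. There exists $k$ such that for any admissible process and any $k$ pseudo-orbits $(y_n^1),\ldots,(y_n^k)$, almost surely either two of them merge or
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\Delta(\lambda_n)\leq\eps,\qquad\text{where }\lambda_n=\frac1k\sum_{i=1}^k\delta_{y_n^i}.
\]
\end{proposition}
\begin{proof}
Suppose that for every $k$ the conclusion fails with positive probability, for some process and some pseudo-orbits. Extend the sequence $\omega=(g_n,\lambda_n)_{n\geq1}$ to all $n\in\Z$ by a constant.

Let $\varphi$ be a test function, and let $h\geq0$ be a continuous function of finitely many past coordinates. By admissibility and the strong law for bounded martingale differences, almost surely
\begin{equation}\label{lln}
\liminf_{N\to\infty}\frac1N\sum_{n=1}^Nh(\Sigma^n\omega)\big(\varphi(g_{n+1})-1\big)\geq0.
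\end{equation}
By separability, this holds almost surely for all $h$ and $\varphi$ at once. Choose an outcome for which the conclusion fails, while \eqref{lln} and the conclusions of the Separation Lemma hold.

Let $\PP_k$ be a weak limit of the measures $\frac1N\sum_{n\leq N}\delta_{\Sigma^n\omega}$, taken along a sequence on which the average of $\Delta(\lambda_n)$ exceeds $\eps$. It is shift-invariant. It is supported on $\Omega$, since the errors of the pseudo-orbits tend to zero. For all $h$, $\varphi$, and $r>0$ it satisfies
\begin{gather*}
\int\Delta(\lambda_0)\,d\PP_k\geq\eps,\qquad\int h\cdot(\varphi(g_1)-1)\,d\PP_k\geq0,\\
\int(\lambda_0\times\lambda_0)\{\rho<r\}\,d\PP_k\leq\frac1k+C_*r^{\alpha/2}.
\end{gather*}
If $G$ is a lattice, it also satisfies
\[
\int\lambda_0\{\iota\geq r\}\,d\PP_k\geq1-C_*r^{\alpha/2}.
\]
Here we used that the mass of an open set is lower semicontinuous in the vague topology, and that the mass of a compact set is upper semicontinuous.

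For the same reason, a weak limit $\PP$ of the measures $\PP_k$ satisfies these inequalities without the term $1/k$. Thus $\PP$ is admissible and $\lambda_0$ is almost surely nonatomic. If $G$ is a lattice, then $\lambda_0$ almost surely has mass $1$. By Proposition \ref{proprigid}, $\lambda_0=m$ almost surely. This contradicts $\int\Delta(\lambda_0)\,d\PP\geq\eps$.
\end{proof}

\subsection{The pseudo-orbit of a regular map}\label{subsecmap}
We use the notation \eqref{process}. Let $\phi$ be a regular map. Condition on a cell of level $n_0\geq1$ for which the closed ball $B(x_{n_0},2e^{-n_0\tau})$ lies in the domain of $\phi$. By Proposition \ref{propadmissible}, the steps after time $n_0$ form an admissible process.

Let $J_z\in L$ be the affine map tangent to $\phi$ at $z$, and let $\gamma$ be a H\"older exponent of $D\phi$ on this ball. Suppose that $z$ and $z'$ lie in the ball, within $2e^{-n\tau}$ of $x_n$. Then $J_{z'}^{-1}J_z$ has linear part $I+O(e^{-\gamma n\tau})$, and it moves $x_n$ by $O(e^{-(1+\gamma)n\tau})$. Since $\Pi_n(w)=e^{n\tau}(w-x_n)$, we get
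\begin{equation}\label{jets}
\Pi_nJ_{z'}^{-1}J_z\Pi_n^{-1}=\exp\big(O(e^{-\gamma n\tau})\big).
\end{equation}
Taking $z=x_n$ and $z'=x_{n+1}$ and conjugating by $g_{n+1}$, we see that
\[
y_n=\Pi_nJ_{x_n}^{-1}G\qquad(n\geq n_0)
\]
is a pseudo-orbit. To compare it with the trajectory of $\eta=\phi(x)$, let
\begin{equation}\label{qdef}
q_t=a_tu_xJ_x^{-1}G=D\phi(x)^{-1}a_tu_\eta G.
\end{equation}
We have $a_{n\tau}u_x=u_{z_n}\Pi_n$. So \eqref{jets} with $z=x_n$ and $z'=x$ gives
\begin{equation}\label{shadow}
q_{n\tau+t}=a_tu_{z_n}\exp\big(O(e^{-\gamma n\tau})\big)y_n\qquad(0\leq t\leq\tau).
\end{equation}

\begin{lemma}\label{lemmerge}
Almost surely, if the pseudo-orbits of two regular maps $\phi$ and $\tilde\phi$ merge, then $\phi(x)$ and $\tilde\phi(x)$ are equivalent.
\end{lemma}
\begin{proof}
By \eqref{shadow}, we have $\tilde q_{n\tau}=e^{v_n}q_{n\tau}$ with $v_n\to0$ exponentially. By the Separation Lemma, $\iota(q_{n\tau})\geq cn^{-2/\alpha}$ for large $n$. Both $\exp(a_\tau v_n)$ and $\exp(v_{n+1})$ take $q_{(n+1)\tau}$ to $\tilde q_{(n+1)\tau}$. So (N1) gives $v_{n+1}=a_\tau v_n$ for all large $n$. Since $v_n\to0$, these vectors lie in $\Lu^-$. Hence $\tilde q_0=e^vq_0$ for some $v\in\Lu^-$. That is, for some $g\in G$,
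\[
D\tilde\phi(x)^{-1}u_{\tilde\phi(x)}\,g=e^vD\phi(x)^{-1}u_{\phi(x)}.
\]
The right-hand side takes $\phi(x)$ to $0$. Therefore $g(\phi(x))=\tilde\phi(x)$.
\end{proof}

\subsection{Conclusion of the proof}
The set $Z_Q$ of elements of $Z$ with determinant $1$ and distortion at most $Q$ is compact. Choose $b_1,\ldots,b_M\in Z_Q$ such that every function $f\circ b$ with $b\in Z_Q$ is uniformly within $\eps/4$ of some $f_j:=f\circ b_j$. Let
\[
\Delta(\lambda)=\max_{j\leq M}\ \sup_{0\leq t\leq\tau,\ |z|\leq2}\big|\lambda(f_j\circ a_tu_z)-m(f)\big|.
\]
This function is continuous on $\MM$ and vanishes at $m$. Let $k_0$ be given by Proposition \ref{proporbits} for $\Delta$ and $\eps/4$, and let $k=2Mk_0$.

Now let $\Phi$ be countable. There are countably many ways to choose maps $\phi_1,\ldots,\phi_{k_0}\in\Phi$ together with a cell to which \S\ref{subsecmap} applies for all of them. For each choice, apply Proposition \ref{proporbits}, Lemma \ref{lemmerge}, and \eqref{shadow}. We find that $\mu$-almost every $x$ has the following property. If $\phi_1(x),\ldots,\phi_{k_0}(x)$ are defined and pairwise inequivalent, and $q_t^i$ are the corresponding paths \eqref{qdef}, then
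\begin{equation}\label{joint}
\limsup_{T\to\infty}\bigg|\frac1{k_0}\sum_{i=1}^{k_0}\frac1T\int_0^Tf_j(q_t^i)\,dt-m(f)\bigg|\leq\frac\eps4\qquad(j\leq M).
\end{equation}

Fix such an $x$, and let $\eta_i=\phi_i(x)$, $1\leq i\leq k$, be as in the theorem. Write $D\phi_i(x)=a_{t_i}b^i$ with $b^i\in Z_Q$. Then $a_tu_{\eta_i}G=b^iq_{t+t_i}^i$. So for a suitable index $j(i)$,
\[
\bigg|A_Tf(\eta_i)-\frac1T\int_0^Tf_{j(i)}(q_t^i)\,dt\bigg|\leq\frac\eps4+o(1).
\]
Suppose that $\min_i|A_Tf(\eta_i)-m(f)|>\eps$ along a sequence $T\to\infty$. After passing to a subsequence, we can find $k_0$ indices $i$ with the same value of $j(i)$ and the same sign of $A_Tf(\eta_i)-m(f)$. For these indices the left-hand side of \eqref{joint} is at least $3\eps/4$, a contradiction. \qed

\section{Proof of Theorems \ref{thmfinite} and \ref{thmcountable} (Finiteness and countability)}
\begin{lemma}\label{lemdictionary}
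Let $\mathcal B$ be as in Theorem \ref{thmfinite}. There exist $f\in C_c(Y)$ and $\eps>0$ such that for every $\eta\in\mathcal B\cap\R^d$,
\[
\liminf_{T\to\infty}|A_Tf(\eta)-m(f)|>\eps.
\]
\end{lemma}
\begin{proof}
In cases (a) and (c), the trajectories of all points of $\mathcal B$ eventually remain in one compact subset of $Y$. In (a) this follows from Mahler's compactness criterion \cite{Dani}. In (c) it holds because the vertical ray ending at $\eta$ is asymptotic to the ray from $o$. Choose $f\in C_c(Y)$ with $0\leq f\leq1$ which equals $1$ on this compact set. Then $A_Tf(\eta)\to1$, while $m(f)<1$ because $Y$ is not compact.

In case (b), choose $l_0\in L$ with $l_0(0)=\xi$, and let $W$ be a small open neighborhood of $l_0$. Suppose that the trajectory of $\eta$ lies in the open set $O=W^{-1}G$ at arbitrarily large times $t$. For each such $t$ there exist $g\in G$ and $l\in W$ with $g^{-1}=la_tu_\eta$. Then $g^{-1}(\eta)=l(0)$ is close to $\xi$. For large $t$, the point $g^{-1}(o)$ is close to $l_0(\infty)\neq\xi$. So the Gromov products of $g^{-1}(o)$ with $\xi$ and with $g^{-1}(\eta)$ are bounded in terms of $l_0$. By the Bounded Distortion Lemma of \cite{FSU},
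\[
D(g(\xi),\eta)\leq Ce^{-\dist(o,g(o))}D(\xi,l(0)),
\]
where $C$ depends only on $l_0$. Moreover $\dist(o,g(o))\to\infty$ as $t\to\infty$. If $W$ is small enough in terms of $l_0$ and $\delta$, this shows that $\eta\notin\BA_\xi(\delta)$. So for a nonzero $f\geq0$ in $C_c(O)$, we have $A_Tf(\eta)\to0$ for all $\eta\in\mathcal B\cap\R^d$, while $m(f)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfinite}]
Apply Theorem \ref{thmequi} with the $f$ and $\eps$ of Lemma \ref{lemdictionary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcountable}]
Let $(f_j)$ be a uniformly dense sequence in $C_c(Y)$. For $M\in\mathbb N$ and $\phi\in\Phi$, let $B(\phi,M)$ be the set of $x\in U$ at which $\phi$ has distortion at most $M$ and
\[
\liminf_{T\to\infty}\ \max_{j\leq M}|A_Tf_j(\phi(x))-m(f_j)|>2/M.
\]
If $\phi(x)$ is not quasi-generic, then $x\in B(\phi,M)$ for some $M$.

Suppose that the theorem fails. Then there exist $M$, $c>0$, and infinitely many distinct $\phi_i\in\Phi$ with $\mu(B(\phi_i,M))\geq c$. The set of $x$ which belong to infinitely many of the sets $B(\phi_i,M)$ has measure at least $c$. For almost every such $x$, the points $\phi_i(x)$ are pairwise inequivalent.

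Let $k$ be large enough for Theorem \ref{thmequi} to hold for each of $f_1,\ldots,f_M$, with $\eps=1/M$ and $Q=M$. Choose $x$ as above and outside the null sets given by that theorem for the family $(\phi_i)$. Take $Mk$ indices $i$ with $x\in B(\phi_i,M)$. By the pigeonhole principle, there exist $j\leq M$ and $k$ of these indices such that
\[
|A_Tf_j(\phi_i(x))-m(f_j)|>2/M
\]
holds for all $k$ indices along a common sequence $T\to\infty$. This contradicts Theorem \ref{thmequi}.
\end{proof}

\end{document}
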